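\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler foliations with pseudo-effective canonical bundle]
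{Structure of K\"ahler foliations with pseudo-effective transverse canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Lie algebra of the closure of the holonomy pseudogroup of a
homologically orientable K\"ahler foliation, assuming only that the transverse
canonical class contains a positive current. If this current has rank $r$ and the
complex codimension is $n$, the algebra is an extension of the automorphism algebra
of a bounded symmetric domain by an algebra of Hermitian motions of $\CC^{n-r}$.
The case $r=n$ extends Touzet's semisimplicity theorem, and the transverse splitting
of Claudon and Touzet, from quasi-negative Ricci curvature to big canonical class.
For every $r$, all leaf closures have the same dimension. This answers a question of
Claudon and Touzet.
\end{abstract}

\maketitle

\section*{Notation and background}

Throughout, $M$ is a compact connected manifold with universal cover $\tilde M$, and
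$(\F,g)$ is a \emph{K\"ahler foliation} of complex codimension $n$ on $M$. Thus the
local leaf spaces carry a complex structure $J$ and a K\"ahler metric $g$, both
invariant under holonomy. We write $\eta=g(J\cdot,\cdot)$ for the K\"ahler form and
$\rho$ for the Ricci form. A map, form, current or transverse vector field is
\emph{basic} if it comes locally from the local leaf space, where all computations
with such objects take place. The foliation is \emph{homologically orientable} if
the basic cohomology group $H^{2n}(M/\F)$ is nonzero.

A \emph{Killing sheaf} is a locally constant sheaf of real Lie algebras of basic
vector fields preserving $g$ and $J$. Its sections over $\tilde M$ form a
finite-dimensional Lie algebra $\fg$, on which $\pi_1(M)$ acts. The main example is
Molino's central transverse sheaf $\mathcal C$, whose orbits are the closures of the
leaves \cite{mo}. For $X\in\fg$, the field $Z_X=\frac12(X-\ii JX)$ is holomorphic.
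In particular $[X,JY]=J[X,Y]$ and $[JX,JY]=-[X,Y]$ for $X,Y\in\fg$.

We denote by $\fn$ the nilradical of $\fg$, that is, its largest nilpotent ideal.
The \emph{amenable radical} $\fa$ is the sum of the solvable radical and of the
compact simple factors of a Levi subalgebra. So $\fa=0$ exactly when $\fg$ is
semisimple without compact factor.

The transverse canonical bundle is \emph{pseudo-effective} if there is a basic,
possibly singular, volume form $\Omega$ on $M$ which in transverse holomorphic
coordinates reads
\[
\Omega=e^{\varphi}\,d\lambda,\qquad \varphi\not\equiv-\infty\ \text{plurisubharmonic},
\]
where $d\lambda$ is Lebesgue measure. Then $\Theta=\ii\partial\bar\partial\varphi$ is
a closed positive basic current on $M$. By the $\partial\bar\partial$-lemma for basic
currents \cite[Corollaire 2.1]{to}, such an $\Omega$ exists if and only if the basic
class of $-\rho$ contains a closed positive basic $(1,1)$-current. The \emph{rank}
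of $\Theta$ is the largest integer $r$ such that its absolutely continuous part has
rank $r$ on a set of positive measure. One can take $r=n$ in each of two cases:
\begin{itemize}
\item $\rho$ is cohomologous to a smooth \emph{quasi-negative} basic form, that is, a
semi-negative $(1,1)$-form which is negative definite at some point;
\item the transverse canonical bundle is \emph{big}, that is, one can choose $\Omega$
with $\Theta\ge\varepsilon\eta$ for some $\varepsilon>0$.
\end{itemize}

\section{Presentation of the results and comments}

From now on, \emph{$\F$ is homologically orientable and its transverse canonical
bundle is pseudo-effective}. We fix any $\Omega$ as above, and let $r$ be the rank of
$\Theta$. The algebra $\fg$ is that of an arbitrary Killing sheaf, for instance
$\mathcal C$.

\begin{theorem}\label{main}
Under these assumptions the following hold.
\begin{enumerate}
\item The nilradical $\fn$ is abelian, and its nonzero elements vanish nowhere.
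\item There is a decomposition $\fg\simeq\fn\rtimes(\fs\oplus\fc)$ with
$\fa=\fn\rtimes\fc$. Here $\fs$ is the automorphism algebra of a bounded symmetric
domain (possibly a point), and $\fc$ acts faithfully on $\fn$, preserving an inner
product.
\item One has $i_X\Theta=i_{JX}\Theta=0$ for every $X\in\fa$.
\item The algebra $\fa$ embeds in $\CC^{n-r}\rtimes\mathfrak u(n-r)$.
\end{enumerate}
In particular $\dim\fn\le2(n-r)$, and the solvable radical has dimension at most
$3(n-r)$. If $r=n$, then $\fg$ is semisimple without compact factor.
\end{theorem}

Touzet \cite[Th\'eor\`eme 1.1]{to} proved that $\fg$ is semisimple when $\rho$ is
cohomologous to a quasi-negative form. This is a foliated version of a theorem of
Nadel \cite{na}. Theorem \ref{main} goes further in two directions. The curvature
may be a singular current, so that the canonical class need not be nef. It may also
be degenerate everywhere; then semisimplicity can fail, and the theorem says how.

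Assuming that $\rho$ is quasi-negative, Claudon and Touzet \cite[Theorems A and C]{ct}
showed that the leaf closures form a regular foliation, which corresponds to a
Hermitian symmetric de Rham factor of the transverse structure. They ask whether the
dimension of the leaf closures can vary when $\rho$ is only semi-negative
\cite[\S1.6, item (3)]{ct}. The question is raised for holomorphic K\"ahler
foliations on compact K\"ahler manifolds, which are always homologically orientable.
The answer is no.

\begin{theorem}\label{equi}
All orbits of $\fg$ have the same dimension. In particular, the closures of the
leaves of $\F$ all have the same dimension, and form a regular foliation
$\overline{\F}$.
\end{theorem}

The de Rham splitting also persists.

\begin{theorem}\label{split}
Let $\fh$ be the largest semisimple ideal of $\fg$. The orbits of $\fh$ define a
parallel complex subbundle of the normal bundle of $\F$. The local leaf spaces are
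locally K\"ahler products $\D'\times W$, where $\D'$ is a bounded symmetric domain
with automorphism algebra $\fh$, and $\fh$ acts on the first factor only.
\end{theorem}

\begin{corollary}\label{big}
Suppose that $r=n$, for instance that the transverse canonical bundle is big. Then
$\overline\F$ is transversely K\"ahler, and $M/\overline\F$ is a compact K\"ahler
orbifold. The bundle $T\overline\F/T\F$ is complex and parallel, and on each leaf
closure $\F$ is transversely modelled on a bounded symmetric domain.
\end{corollary}

\begin{corollary}\label{manifold}
Let $M$ be a compact complex manifold of general type with any K\"ahler metric. Then
$\tilde M$ is the K\"ahler product of a bounded symmetric domain and of a manifold
whose group of holomorphic isometries is discrete.
\end{corollary}

For the K\"ahler--Einstein metric of a canonically polarized manifold, this is the
splitting of the universal cover due to Nadel and Frankel \cite{na,fr}.

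The two numerical bounds in Theorem \ref{main} are sharp for all $n$ and $r$. Let
$B\in SL_4(\mathbb Z)$ have characteristic polynomial $t^4-t^3-t^2-t+1$. It has two
real eigenlines, and acts by an irrational rotation on the quotient $\CC$ of $\RR^4$
by their sum. The projection $\RR^4\times\RR\to\CC$ defines a transversely flat
foliation on the mapping torus of $B$ acting on $\RR^4/\mathbb Z^4$. Its holonomy
group is dense in $\CC\rtimes U(1)$. Hence there is no nonzero basic $1$-form, the
foliation is homologically orientable, and $\mathcal C$ has stalk
$\CC\rtimes\mathfrak u(1)$. The product of $n-r$ copies with a canonically polarized
$r$-fold, foliated by points, attains both bounds.

Neither assumption can be dropped. The suspension of a dense subgroup of $SU(2)$
acting on $\mathbb P^1$ has $\fg=\mathfrak{su}(2)$. The transversely hyperbolic
foliations of Inoue surfaces have $r=n$ and $\fa\ne0$; see \cite[\S1.6]{ct}.

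The proofs in \cite{to} and \cite{ct} use a Monge--Amp\`ere equation and a smooth
metric whose Ricci curvature has a sign. Such a metric is also the setting of the
related Riemannian results of B\"ohm and Lafuente on cocompact isometric actions of
connected groups \cite{bl1,bl2}. Here it need not exist: consider the product of any
of our foliations with a nonminimal surface of general type. We integrate by parts
against $\Omega$ instead, following the idea of Demailly's integrability theorem
\cite{de}. As in \cite{fr,ct}, we use a harmonic map to the symmetric space of
$\fs$. The main step is the construction and study of a harmonic $\fn$-valued
$1$-form $\beta$ such that $\beta(Y)=Y$ for $Y\in\fn$. It is a twisted analogue of
the holomorphic $1$-forms which detect vector fields without zeros on a compact
K\"ahler manifold \cite{li}. The next section provides the analytic tools.

\section{Basic harmonic objects and basic currents}

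By Masa's theorem \cite{ma}, homological orientability gives a bundle-like metric on
$M$ which induces $g$ and has minimal leaves. Its leafwise volume form $\chi$
satisfies $R\wedge d\chi=0$ for every basic current $R$ of degree $2n-1$. (If $M$ is
not orientable, $\chi$ is a twisted form, obtained by averaging on the orientation
cover.) Hence $\int_M dR\wedge\chi=0$. We may therefore integrate basic forms by
parts, and
\begin{equation}\label{stokes}
dR\ge0\ \Longrightarrow\ dR=0 .
\end{equation}
As the leaves are minimal, the tension field of a basic map and the codifferential
of a basic $1$-form can be computed on the local leaf spaces.

Let $G\subset\mathrm{Aut}(\fg)$ be generated by the inner automorphisms and the
image of $\pi_1(M)$. A \emph{module} will be a $G$-module obtained from $\fg$ by
subquotients and tensor operations. It defines a flat bundle on $M$. A smooth map or
form on $\tilde M$, with values in a module or another $G$-space, is called
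\emph{invariant} if it is basic and equivariant under both $\pi_1(M)$ and the local
flows of $\fg$. The flow of $X$ acts on $\fg$ by push-forward, that is, by
$e^{-t\ad X}$.

Suppose that $X\in\fg$ acts on a module $L$ by the endomorphism $a$, with transpose
$a^T$. If $\beta$ and $\alpha$ are closed invariant $1$-forms with values in $L$ and
$L^*$ respectively, Cartan's formula gives
\begin{equation}\label{cartan}
d(\beta(X))=-a\beta,\qquad d(\alpha(X))=a^T\alpha .
\end{equation}
We view a metric on $L$ as a map $h:\tilde M\to\mathrm{Hom}(L,L^*)$, and put
$\Phi=h^{-1}dh$. The values of $\Phi$ are self-adjoint. If $h$ is invariant, then
\begin{equation}\label{phiX}
\Phi(X)=a+a^*,\qquad\text{where } a^*=h^{-1}a^Th .
\end{equation}
A Killing field is determined by its $1$-jet at a point. So
$g(X,Y)+g(\nabla X,\nabla Y)$ is an invariant metric on $\fg$, and every module has
an invariant metric.

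\begin{proposition}\label{heat}
\emph{(a)} Let $L$ be a module with an invariant metric, and $\gamma$ a closed
invariant $L$-valued $1$-form. There is an invariant map $s:\tilde M\to L$ such that
$\gamma+ds$ is harmonic.

\emph{(b)} Let $G$ act isometrically on a symmetric space $N$ of noncompact type,
without fixed point at infinity. If there is an invariant map $\tilde M\to N$, there
is an invariant harmonic one.
\end{proposition}

\begin{proof}
In case (a), solve $\partial_tu=-d^*(\gamma+du)$ on $M$ with $u_0=0$. The solution
converges smoothly, because $d^*\gamma$ is orthogonal to the kernel of $d^*d$. In
case (b), let $u_t$ be the $\pi_1(M)$-equivariant harmonic map heat flow starting at
the given map. It exists for all time, and the maps $u_t$ are uniformly Lipschitz. If
$u_t(x_0)$ stays bounded for some $x_0$, a subsequence converges smoothly to a
harmonic map \cite{es,co,la}.

We claim that $u_t$ is invariant in both cases. That the heat flow preserves basic
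maps is proved in \cite{ct}; here is a short argument. Take foliated coordinates
$(x,y)$, with $y$ transverse. The metric is bundle-like, the leaves are minimal and
the data are basic. So the terms of the equation containing no $x$-derivative of $u$
have coefficients independent of $x$. Differentiating in $x$, we find that
$w=du|_{T\F}$ satisfies
\[
|(\partial_t-\Delta)w|\le C(|w|+|\nabla w|)
\]
on bounded time intervals. Hence $(\partial_t-\Delta)|w|^2\le C'|w|^2$ on $M$, and
$w=0$ by the maximum principle. Thus $u_t$ solves the transverse equation, which the
flows of $\fg$ preserve. The infinitesimal defect of equivariance of $u_t$ under
$X\in\fg$ therefore solves the linearized equation. Letting $X$ vary, it defines a
section over $M$ of $\fg^*\otimes L$ or $\fg^*\otimes u_t^*TN$. This section
satisfies the same inequality and vanishes for $t=0$, so it is zero. This proves the
claim, and (a).

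In case (b), each element of $\pi_1(M)$ moves $u_t(x_0)$ by a distance bounded
independently of $t$. By the claim, so does each $e^{\ad X}$ with $X$ small. A limit
point of $u_t(x_0)$ at infinity would thus be fixed by $G$. Hence $u_t(x_0)$ is
bounded.
\end{proof}

Let $f$ be an invariant harmonic map to a symmetric space of nonpositive curvature.
The Siu--Sampson identity \cite{sa} writes an exact $2n$-form, here basic, as the sum
of two nonnegative terms. By \eqref{stokes} both vanish. This means that $f$ is
\emph{pluriharmonic}, $\nabla^{0,1}\partial f=0$, and that $df(T^{1,0})$ is an
\emph{abelian} subspace of the complexified tangent space $\fp_\CC$.

Every irreducible module $L$ has an invariant harmonic metric. Indeed, the space of
inner products on $L$ is $SL(L)/SO(L)\times\RR$. Part (b) applies to the first
factor. Part (a), with trivial coefficients, applies to the differential of the
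second component.

\begin{proposition}\label{hodge}
Consider modules equipped with invariant harmonic metrics.

\emph{(a)} A closed invariant $L$-valued $1$-form $\beta$ is harmonic if and only if
the $L^*$-valued form $h\beta\circ J$ is closed. The latter is then harmonic too.

\emph{(b)} A morphism of modules commutes with the forms $\Phi$, and sends invariant
harmonic $1$-forms to harmonic forms.
\end{proposition}

\begin{proof}
By the preceding remarks, $L_\CC$ is transversely a harmonic bundle in the sense of
\cite{si}; so are duals and tensor products. Write
$d=\partial+\bar\partial+\theta+\theta^*$, where $\partial+\bar\partial$ is unitary,
$\theta$ has type $(1,0)$ and $\Phi=-2(\theta+\theta^*)$. Put $d'=\partial+\theta^*$
and $d''=\bar\partial+\theta$. The identities
$\Delta_d=2\Delta_{d'}=2\Delta_{d''}$ of \cite[\S\S1--2]{si} are local. Integrating
by parts, we see that a basic form is harmonic if and only if $d'$ and $d''$ kill it.
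Applied to a flat section of a $\mathrm{Hom}$ bundle, this gives (b).

If $\beta$ is harmonic, splitting $d'\beta=d''\beta=0$ into types gives
\begin{gather*}
\partial\beta^{1,0}=\theta\beta^{1,0}=0,\qquad
\bar\partial\beta^{0,1}=\theta^*\beta^{0,1}=0,\\
\bar\partial\beta^{1,0}+\theta\beta^{0,1}=0,\qquad
\partial\beta^{0,1}+\theta^*\beta^{1,0}=0 .
\end{gather*}
So $\beta^{1,0}-\beta^{0,1}$ is killed by $\partial+\bar\partial-\theta-\theta^*$,
which is the flat connection of $L^*$ transported by $h$. Hence $h\beta\circ J$ is
closed. Conversely, $d^*\beta$ is, up to sign, the contraction of
$h^{-1}d(h\beta\circ J)$ with $\eta$. The last assertion of (a) follows by exchanging
$L$ and $L^*$.
\end{proof}

The sign of $\Theta$ is used through the following principle, modelled on \cite{de}.

\begin{proposition}\label{pos}
Let $P$ be a transverse linear differential operator from $2n$-forms to
$(2n-1)$-forms, with smooth basic coefficients and globally defined on $M$. Suppose
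that on each small transverse chart there are linear differential operators $Q_j$,
with smooth coefficients, such that
\[
dP(e^\psi d\lambda)\ \ge\ e^{-\psi}\sum_j|Q_je^\psi|^2\,d\lambda
\]
for all smooth plurisubharmonic $\psi$. Then $Q_je^\varphi=0$ for all $j$.
\end{proposition}

\begin{proof}
Locally, $\varphi$ is a decreasing limit of smooth plurisubharmonic functions
$\psi_k$. The measures $dP(e^{\psi_k}d\lambda)$ are nonnegative and converge to
$dP(\Omega)$ as distributions. So $dP(\Omega)\ge0$, and $dP(\Omega)=0$ by
\eqref{stokes}. The $\psi_k$ are locally uniformly bounded above. Hence
$Q_je^{\psi_k}\to0$ in $L^2_{loc}$.
\end{proof}

For a smooth field $V=\sum v_l\,\partial/\partial z_l$, put
$\delta_V=\sum\partial v_l/\partial z_l$. The Lie derivative of a $2n$-form is then
$L_V(u\,d\lambda)=(Vu+\delta_Vu)\,d\lambda$.

\begin{corollary}\label{frames}
Suppose given, near each point of $M$, smooth basic fields $V_1,\dots,V_m$ of type
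$(1,0)$. Assume that:
\begin{enumerate}
\item on overlaps, these families differ by real orthogonal matrices whose entries
are killed by all the $V_j$;
\item $\overline V_j$ kills the coefficients of $V_j$ and the function
$\delta_{V_j}$.
\end{enumerate}
Then $L_{V_j}\Omega=0$ and $i_{V_j}\Theta=0$ for all $j$.
\end{corollary}

\begin{proof}
By (1), the operator $P=\sum i_{V_j}L_{\overline V_j}$ is globally defined on
$2n$-forms. By (2),
\[
dP(e^\psi d\lambda)=e^\psi\sum_j\Big(|V_j\psi+\delta_{V_j}|^2
+\partial\bar\partial\psi(V_j,\overline V_j)\Big)d\lambda .
\]
Proposition \ref{pos} gives $L_{V_j}\Omega=0$. So the flow $\phi_t$ of the real or
imaginary part of $V_j$ satisfies
$\varphi\circ\phi_t+\log\mathrm{Jac}\,\phi_t=\varphi$ almost everywhere.
Differentiating, $V_j\varphi=-\delta_{V_j}$ as distributions. Applying
$\overline V_j$ gives $\Theta(V_j,\overline V_j)=0$. As $\Theta\ge0$, the
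Cauchy--Schwarz inequality yields $i_{V_j}\Theta=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The nilradical}

\begin{lemma}\label{S}
Let $A\subset\fg$ be a submodule which is an abelian ideal, and $h$ an invariant
harmonic metric on $A$. For $Y\in A$, put $S(Y)=\Phi(JY)$. The endomorphisms $S(Y)$
commute with each other. They are killed by the derivations $Y'$ and $JY'$ for all
$Y'\in A$.
\end{lemma}

\begin{proof}
The fields $Y,Y',JY,JY'$ commute, and $Y(h)=0$ by \eqref{phiX}. So $Y'$ kills
$S(Y)$, and $\Phi(Z_Y)=-\frac{\ii}{2}S(Y)$. Since $\Phi(T^{1,0})$ is abelian, the
$S(Y)$ commute. Pluriharmonicity says that, for holomorphic fields $Z$ and $Z'$,
\[
Z\overline{Z'}h=\tfrac12\,h\big(\Phi(Z)\Phi(\overline{Z'})+\Phi(\overline{Z'})\Phi(Z)\big).
\]
For $Z=Z_{Y'}$ and $Z'=Z_Y$ this reads $JY'(hS(Y))=hS(Y')S(Y)$. Hence $JY'$ kills
$S(Y)$.
\end{proof}

\begin{lemma}\label{irr}
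Let $A$ be an irreducible submodule of $\fn$. Then $[\fn,A]=0$, and there is a closed
invariant $A$-valued $1$-form $\beta_A$ such that $Y\mapsto\beta_A(Y)$ is a constant
morphism of modules $\fn\to A$, invertible on $A$.
\end{lemma}

\begin{proof}
By nilpotency $[\fn,A]$ is a proper submodule of $A$, so it is zero. Choose an
invariant harmonic metric $h$ on $A$ and a basis $(Y_i)$. Write $Z_i=Z_{Y_i}$, and
let $H=(H^{ij})$ be the matrix of $h^{-1}$. The operator
\[
P(\omega)=\sum_{i,j}i_{Z_i}L_{\overline Z_j}(H^{ij}\omega)
\]
does not depend on the basis, so it is defined on $M$.

To compute $dP$ at a point, choose the basis orthonormal at that point and
diagonalizing all the $S(Y)$ there. By Lemma \ref{S}, at this point
\[
Z_kH=\tfrac{\ii}{2}S(Y_k),\qquad Z_k\overline Z_lH=\tfrac14S(Y_k)S(Y_l).
\]
Put $t_j=\frac{\ii}{2}S(Y_j)_{jj}$. Then $\sum_iZ_iH^{ij}=t_j$ and
$\sum_{i,j}Z_i\overline Z_jH^{ij}=\sum_j|t_j|^2$. Expanding, we obtain
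\[
dP(e^\psi d\lambda)=e^\psi\sum_j\Big(|Z_j\psi+\delta_{Z_j}+t_j|^2
+\partial\bar\partial\psi(Z_j,\overline Z_j)\Big)d\lambda .
\]
The sum of the first terms is the squared $h$-norm of the vector with components
$e^{-\psi}\sum_i(Z_i+\delta_{Z_i})(H^{ij}e^\psi)$, and this description holds in any
basis. Proposition \ref{pos} therefore gives $\sum_iL_{Z_i}(H^{ij}\Omega)=0$. Taking
imaginary parts,
\begin{equation}\label{divfree}
\sum_iL_{JY_i}(H^{ij}\Omega)=0\qquad\text{for all }j.
\end{equation}

The $A^*$-valued form $\gamma$ with components $\gamma^Y=i_Y\eta$ is closed and
invariant. Let $\alpha=\gamma+ds$ be harmonic, as in Proposition \ref{heat}. By
Proposition \ref{hodge}, the invariant form $\beta_A=h^{-1}\alpha\circ J$ is closed.
By \eqref{cartan}, $\beta_A(Y)$ is constant for $Y\in\fn$. By invariance, it defines
a morphism $\fn\to A$.

Suppose that this morphism is not invertible on $A$. Then it vanishes on $A$, so
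$\alpha(JY_i)=0$. In terms of the components $s_j$ of $s$, this says
$JY_i(s_j)=-g(Y_i,Y_j)$. Together with \eqref{divfree}, it gives
\[
-d\Big(\sum_{i,j}s_jH^{ij}\,i_{JY_i}\Omega\Big)=\sum_{i,j}H^{ij}g(Y_i,Y_j)\,\Omega .
\]
The current in parentheses is defined on $M$. The right-hand side is nonnegative, and
nonzero because $\Omega>0$ almost everywhere. This contradicts \eqref{stokes}.
\end{proof}

\begin{lemma}\label{beta}
The module $\fn$ is a direct sum of irreducible modules, and the algebra $\fn$ is
abelian. Let $h$ be an orthogonal sum of invariant harmonic metrics on the summands.
There is an invariant harmonic $\fn$-valued $1$-form $\beta$ with $\beta(Y)=Y$ for
all $Y\in\fn$.
\end{lemma}

\begin{proof}
If $\fn\neq0$, choose an irreducible $A_1\subset\fn$. By Lemma \ref{irr}, the kernel
of $\beta_{A_1}$ on $\fn$ is a complement to $A_1$. Choose $A_2$ in this kernel,
$A_3$ in the common kernel of $\beta_{A_1}$ and $\beta_{A_2}$, and so on. We get
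$\fn=\bigoplus A_i$, with every $A_i$ central in $\fn$.

The form $\bigoplus\beta_{A_i}$ induces a block triangular automorphism of $\fn$.
Compose the form with the inverse of this automorphism, and add $ds$ to make it
harmonic. The values on $\fn$ are unchanged by the last step, since $ds(Y)=-[Y,s]=0$
for invariant $s$.
\end{proof}

As $\beta(Y)=Y$, a nonzero $Y\in\fn$ vanishes nowhere. This proves assertion (1).

From now on $h$, $\Phi$ and $\beta$ refer to $\fn$, and for $X\in\fg$ we write
$a=a_X=\ad X|_\fn$. The form $\alpha=-h\beta\circ J$ is invariant and harmonic. By
\eqref{cartan}, $bY=-\alpha(Y)$ defines a constant morphism $b:\fn\to\fn^*$. Put
$I=h^{-1}b$. For $Y\in\fn$ we then have
\begin{equation}\label{table}
\beta(Y)=Y,\qquad\beta(JY)=IY,\qquad\alpha(Y)=-hIY,\qquad\alpha(JY)=hY .
\end{equation}

\begin{lemma}\label{nullN}
For $Y\in\fn$, one has $\Phi(Y)=\Phi(JY)=0$ and $i_{Z_Y}\Theta=0$.
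\end{lemma}

\begin{proof}
We have $\Phi(Y)=0$ by \eqref{phiX}. The equation $d\alpha(JY,JY')=0$ reads
$S(Y)Y'=S(Y')Y$. At a given point, let $(e_k)$ be an orthonormal basis of common
eigenvectors of the $S(Y)$. For $k\ne l$, the vector $S(e_k)e_l=S(e_l)e_k$ lies in
$\RR e_l\cap\RR e_k=0$. So $S(e_k)$ is a multiple $\kappa_k$ of the orthogonal
projection onto $\RR e_k$.

In a basis $(Y_i)$ of $\fn$, with $H=h^{-1}$, consider the function
$F=\sum H^{ij}\tr(S(Y_i)S(Y_j))$. It is defined on $M$. At our point
$F=\sum\kappa_k^2$. By Lemma \ref{S}, only $H$ contributes to its derivative along
$Je_k$, which is therefore $-\kappa_k^3$. At a maximum of $F$ all the $\kappa_k$
vanish. Hence $F=0$ everywhere, and $S=0$.

Now orthonormalize a constant basis of $\fn$ by the Gram--Schmidt process. The
coefficients are functions of $h$, so they are killed by all $Y$ and $JY$. The
$(1,0)$-parts of the resulting fields satisfy the assumptions of Corollary
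\ref{frames}, which gives the last assertion.
\end{proof}

\subsection{The reductive quotient}

The algebra $\fl=\fg/\fn$ is reductive. Write $\fl=\fs\oplus\fc$, where $\fs$ is the
sum of the noncompact simple ideals, and $\fc$ is the sum of the centre $\fz$ and of
the compact simple ideals.

An element of the radical of $\fg$ which acts nilpotently on $\fn$ is
$\ad$-nilpotent, so it belongs to $\fn$. Hence the weights $\mu$ of $\fz$ on
$\fn_\CC$ have no common kernel, and $\sum|\mu|^2$ is an inner product on $\fz$
preserved by $G$. Together with minus the Killing form of $[\fc,\fc]$, it gives a
\emph{constant} invariant metric on $\fc$.

Let $\D$ be the symmetric space of Cartan involutions of $\fs$. Each $o\in\D$ defines
an inner product on $\fs$, and this embeds $\D$ as a closed totally geodesic
submanifold of the space of inner products. Let $\fk_o\subset\fl$ be the isotropy
algebra of $o$; it contains $\fc$. The next lemma follows \cite{cat,fr,ct}.

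\begin{lemma}\label{map}
There is an invariant harmonic submersion $f:\tilde M\to\D$. The space $\D$ is
Hermitian, and $f$ is transversely holomorphic for one of its invariant complex
structures.
\end{lemma}

\begin{proof}
Compose an invariant metric on the module $\fs$ with the nearest point projection to
$\D$. This is an invariant map. The inner automorphisms fix no point at infinity, so
Proposition \ref{heat} provides $f$. It is a submersion by equivariance under $\fg$.

Thus the abelian space $E=df(T^{1,0})$ satisfies $E+\overline E=\fp_\CC$. The space
$E\cap\overline E$ commutes with $\fp_\CC$, which generates $\fs_\CC$, so it is zero.
Counting dimensions, $\ker df$ is a complex subbundle with $(1,0)$-part
$\ker\partial f$. This subbundle is holomorphic because $\nabla^{0,1}\partial f=0$.
So the fibres of $f$ form a holomorphic foliation on each local leaf space. Its local
quotients give complex structures on open subsets of $\D$, which $\fs$ preserves.

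An isotropy-invariant complex structure on $\fp$ makes $\D$ Hermitian symmetric.
There are only finitely many of them, given by a sign on each irreducible factor.
Since $\tilde M$ is connected, the same one occurs everywhere.
\end{proof}

We equip $\fl$ with the harmonic metric given by $f$ on $\fs$ and by the constant
metric on $\fc$. Each irreducible summand $A$ of $\fn$ satisfies $[\fg,A]=0$ or
$[\fg,A]=A$. Hence there is an orthogonal decomposition
\[
\fn=\fn_0\oplus\fn_1,\qquad[\fg,\fn_0]=0,\qquad\fn_1=[\fg,\fn].
\]
We write $\beta=\beta_0+\beta_1$ accordingly.

\begin{lemma}\label{linear}
The form $I\beta-\beta\circ J$ takes its values in $\fn_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{hodge}, the form $\epsilon=\alpha+b\beta$ is harmonic. It
vanishes on the fields of $\fn$. So $X\mapsto\epsilon(X)$ is a section of
$\fl^*\otimes\fn^*$ over $M$. By \eqref{cartan}, its differential is
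$X\mapsto a_X^T\epsilon$. This is the image of $\epsilon$ under a morphism
$\fn^*\to\fl^*\otimes\fn^*$, so it is harmonic. Being exact, it vanishes. Thus the
values of $\epsilon$ annihilate $\fn_1$, and
$h^{-1}\epsilon=I\beta-\beta\circ J$ takes its values in $\fn_1^\perp=\fn_0$.
\end{proof}

\begin{lemma}\label{skew}
Let $x\in\tilde M$, and let $X\in\fg$ project into $\fk_{f(x)}$. At the point $x$,
\[
\Phi(X)=\Phi(JX)=0,\qquad a^*=-a,\qquad aI=Ia .
\]
\end{lemma}

\begin{proof}
Let $Y\in\fn$. We have $[JX,JY]=-aY$, $\alpha(JX)=h\beta(X)$ and
$\beta(JX)=-h^{-1}\alpha(X)$. Moreover $dI=-\Phi I$, and $JY(h)=0$ by Lemma
\ref{nullN}. Using \eqref{cartan} and \eqref{table}, we get
\begin{align*}
0=d\alpha(JX,JY)&=h\Phi(JX)Y+haIY-hIaY,\\
0=d\beta(JX,JY)&=-\Phi(JX)IY+a^*Y+aY .
\end{align*}
Therefore
\begin{equation}\label{two}
\Phi(JX)=[I,a],\qquad\Phi(JX)I=a+a^*=\Phi(X).
\end{equation}

Apply Proposition \ref{hodge}(b) to the action $\fl\otimes\fn\to\fn$. The form $\Phi$
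of $\fl$ vanishes on $\ker df$. Hence $[\Phi(v),a]=0$ for $v\in\ker df$. As $f$ is
holomorphic, this applies at $x$ to $v=X$ and to $v=JX$.

The first choice shows that $a$ commutes with $a^*$, so $a$ is semisimple. The second
gives $[[I,a],a]=0$, hence $[I,a]=0$ by semisimplicity. We conclude by \eqref{two}.
\end{proof}

For $x\in\tilde M$, the map $X\mapsto X-\beta(X)(x)$ vanishes on $\fn$. It defines a
linear section $\sigma_x:\fl\to\fg$, with image $\{X:\beta(X)(x)=0\}$. This image is
a subalgebra, because \eqref{cartan} and $d\beta=0$ give
\begin{equation}\label{cocycle}
\beta([X,X'])=a_X\beta(X')-a_{X'}\beta(X).
\end{equation}
Hence $\fg\simeq\fn\rtimes\fl$.

For $X\in\fl$, define a smooth basic field on $\tilde M$ by
$\hat X(x)=(\sigma_xX)(x)$. Then $\beta(\hat X)=0$, and Lemma \ref{linear} gives
\begin{equation}\label{horizontal}
\beta_1(J\hat X)=0 .
\end{equation}
By \eqref{cartan}, $d(\sigma X')=a_{X'}\beta_1$ for all $X'\in\fl$. Combining this
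with Lemma \ref{skew}, we see that for $X\in\fk_{f(x)}$,
\begin{equation}\label{stationary}
df,\ d\sigma,\ dh\ \text{and}\ dI\ \text{vanish on}\ \hat X(x)\ \text{and}\ J\hat X(x).
\end{equation}

Let $o\mapsto(X_j(o))$ be a smooth local orthonormal basis of $\fk_o$. Let $U_j$ be
the field whose value at $x$ is that of $\widehat{X_j(o)}$ for $o=f(x)$, and let
$V_j$ be its $(1,0)$-part.

\begin{lemma}\label{nullK}
One has $L_{V_j}\Omega=0$ and $i_{V_j}\Theta=0$.
\end{lemma}

\begin{proof}
We check the assumptions of Corollary \ref{frames}. Two choices of basis differ by an
orthogonal matrix which is a function of $f$. So the first assumption follows from
\eqref{stationary}.

Put $\xi_j(x)=\sigma_xX_j(f(x))$, and let $\xi_j^k$ be its components in a basis
$(E_k)$ of $\fg$. Then
\[
V_j=\sum_k\xi_j^kZ_{E_k},\qquad
\delta_{V_j}=\sum_k\xi_j^k\,\delta_{Z_{E_k}}+\sum_kZ_{E_k}(\xi_j^k).
\]
The field $\overline V_j$ kills holomorphic functions, and it kills $\xi_j$ by
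\eqref{stationary}. It remains to treat the last sum. This is the trace of the
endomorphism of $\fg_\CC$ extending $E\mapsto d\xi_j(Z_E)$. With $a_j=a_{X_j(f)}$, we
have
\[
d\xi_j=\sigma\circ dX_j\circ df+a_j\beta .
\]
The vector $df(Z_E)$ is the $(1,0)$-part, at $f(x)$, of the field induced by $E$ on
$\D$. It depends only on $f(x)$ and on the class of $E$ in $\fl$. As $\sigma_x$ is a
section, the first term contributes a trace on $\fl_\CC$ which depends only on
$f(x)$. The second term takes values in $\fn_\CC$, and by \eqref{table} it
contributes $\frac12\tr\big(a_j(1-\ii I)\big)$. By \eqref{stationary},
$\overline V_j$ kills both contributions.
\end{proof}

Put $\fm=[\fl,\fl]$. Let $\fz_0$ be the span of those $X\in\fz$ for which $\hat X$
vanishes somewhere on $\tilde M$; it is a submodule of $\fz$. Put
$\fk_o'=(\fk_o\cap\fm)\oplus\fz_0$.

\begin{lemma}\label{vanish}
One has $\hat X(x)=0$ for all $x\in\tilde M$ and all $X\in\fk'_{f(x)}$.
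\end{lemma}

\begin{proof}
We first construct an invariant map $\nu:\tilde M\to(\fm\oplus\fz_0)^*$ such that
\begin{equation}\label{moment}
J\hat X(\nu^X)=|\hat X|^2\qquad\text{for }X\in\fm\text{ and for }X\in\fz_0 .
\end{equation}

Let $\Pi$ be the projection of the normal bundle onto $\ker\beta_1$ along the orbits
of $\fn_1$, and put $\eta_1=\eta(\Pi\cdot,\Pi\cdot)$. This form is invariant. It is
also closed. Indeed, near any point write $\beta_1=dw$, with $w$ vanishing at that
point. As $\fn_1$ is abelian and preserves $\eta$, the form $\eta_1$ is the pull-back
of $\eta$ by $x\mapsto\exp(-w(x))\cdot x$.

For $X\in\fg$, the element $\beta_0(X)$ is constant, and it vanishes on $[\fg,\fg]$
by \eqref{cocycle}. So every element of $\fl$ has a representative $X$ in the ideal
$\ker\beta_0\subset\fg$, and then $\hat X=\Pi X$. Consequently the forms
$\gamma^X=i_{\hat X}\eta_1=i_X\eta_1$ are closed, and
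\[
d\big(\eta_1(\hat X',\hat X)\big)=\gamma^{[X,X']} .
\]
By \eqref{horizontal}, $\gamma^X(J\hat X)=|\hat X|^2$.

Let $(e_k)$ and $(e^k)$ be dual bases of $\fm$ for the Killing form. For $X\in\fm$ we
have $X=\sum[e^k,[e_k,X]]$. So the function
\[
\nu^X=\sum_k\eta_1\big(\widehat{[e_k,X]},\widehat{e^k}\big)
\]
satisfies $d\nu^X=\gamma^X$. This gives \eqref{moment} on $\fm$.

On $\fz_0$, which has a constant metric, Proposition \ref{heat} gives an invariant
$\nu$ such that $\gamma-d\nu$ is harmonic. Fix $X\in\fz_0$. The real form
$\tau=(\gamma^X-d\nu^X)\circ J$ is closed by Proposition \ref{hodge}. It is preserved
by $\fg$, which acts trivially on $\fz_0$. So $\tau(E)$ is constant for $E\in\fg$,
and zero for $E\in[\fg,\fg]$, in particular for $E\in\fn_1$. Hence $\tau(\hat X')$ is
constant for every $X'\in\fl$. By the definition of $\fz_0$, this constant is zero
for $X'\in\fz_0$. Taking $X'=X$ gives \eqref{moment} on $\fz_0$.

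Now choose the basis $(X_j(o))$ adapted to the orthogonal decomposition
$\fk_o=(\fk_o\cap\fm)\oplus\fz_0\oplus(\fz\cap\fz_0^\perp)$, with $X_1,\dots,X_q$
spanning $\fk_o'$. The current
\[
R=\sum_{j\le q}\nu^{X_j(f)}\,i_{JU_j}\Omega
\]
is independent of this choice, so it is defined on $M$. We have $L_{JU_j}\Omega=0$ by
Lemma \ref{nullK}, and $df(JU_j)=0$. So \eqref{moment} gives
$dR=\sum_{j\le q}|U_j|^2\,\Omega$. By \eqref{stokes}, $U_j=0$ for $j\le q$.
\end{proof}

\subsection{End of the proof}

Assertion (1) has been proved, and so has the decomposition
$\fg\simeq\fn\rtimes(\fs\oplus\fc)$. Clearly $\fa=\fn\rtimes\fc$. By Lemma
\ref{map}, $\D$ is a bounded symmetric domain. By Lemma \ref{skew}, $\fc$ acts on
$\fn$ by skew-symmetric endomorphisms.

The kernel of this action is an ideal of $\fc$ meeting $\fz$ trivially, so it lies in
$[\fc,\fc]$. Let $X$ belong to it. Since $a_X=0$, the element $\sigma_xX$ of $\fg$
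does not depend on $x$, and equals $\hat X$ as a vector field. By Lemma \ref{vanish}
it vanishes identically. So $X=0$, which proves (2).

For $X\in\fa$, the field $Z_X$ is locally a combination, with smooth coefficients, of
the $V_j$ and of fields $Z_Y$ with $Y\in\fn$. Thus (3) follows from Lemmas
\ref{nullN} and \ref{nullK}.

By (1) and (3), at almost every point $\fn$ injects into the kernel of the absolutely
continuous part of $\Theta$. Hence $\dim\fn\le2(n-r)$. Fix a point $x$, and write
$\fn=[\fc,\fn]\oplus\fn^\fc$, where $\fc$ acts trivially on the second summand. By
Lemma \ref{skew}, $I$ commutes with $\fc$, so it preserves $[\fc,\fn]\subset\fn_1$.
Lemma \ref{linear}, evaluated on $JY$, shows that $I^2+1$ takes its values in
$\fn_0$. Therefore $I^2=-1$ on $[\fc,\fn]$.

Average the inner product of $[\fc,\fn]$ under $I$. This identifies $[\fc,\fn]$ with
some $\CC^m$, and $\fc$ with a subalgebra of $\mathfrak u(m)$. The real vector space
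$\fn^\fc$ embeds in $\CC^{n-r-m}$. This proves (4). Finally, the radical is
$\fn\rtimes\fz$, and the abelian subalgebra $\fz$ of $\mathfrak u(m)$ has dimension
at most $m\le n-r$.\qed

\section{Leaf closures and transverse splitting}

\subsection{Proof of Theorem \ref{equi}}

Let $\fg_x$ be the subalgebra of fields vanishing at $x$, and put $o=f(x)$. We claim
that
\begin{equation}\label{isotropy}
\fg_x=\sigma_x(\fk'_o).
\end{equation}
The inclusion $\supset$ is Lemma \ref{vanish}. Conversely, an element of $\fg_x$ is
killed at $x$ by $\beta$ and by $df$. So it equals $\sigma_xX$ for some $X\in\fk_o$.
Write $X=X_1+X_2$ with $X_1\in\fk_o\cap\fm$ and $X_2\in\fz$. Both $\hat X$ and
$\hat X_1$ vanish at $x$, hence so does $\hat X_2$. Thus $X_2\in\fz_0$, which proves
the claim.

The dimension of $\fk'_o$ does not depend on $o$, so all orbits have the same
dimension. The statement on leaf closures is the case of the sheaf $\mathcal C$.\qed

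\subsection{Proof of Theorem \ref{split}}

The ideal $\fh$ commutes with $\fn$. By Theorem \ref{main}(2) it has no compact
factor, so it projects isomorphically onto an ideal of $\fs$. Let $\D'$ be the
corresponding factor of $\D$, and $f'$ the corresponding component of $f$.

By \eqref{cocycle}, $\beta$ vanishes on $[\fh,\fh]=\fh$. So \eqref{isotropy} shows
that an element of $\fh$ vanishes at $x$ if and only if it vanishes at $f'(x)$. Hence
$f'$ maps the orbits of $\fh$ locally diffeomorphically to $\D'$. On a local leaf
space, the orbits and the fibres of $f'$ are therefore complementary foliations. They
give a local smooth product decomposition $\D'\times W$, in which $\fh$ acts on the
first factor only.

The isotropy algebra of $x$ in $\fh$ acts trivially on $T_xW$, and has no nonzero
fixed vector in $T_x\D'$. These two spaces are thus orthogonal. The first is complex
because $f'$ is holomorphic, so the second is complex too.

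The restriction of $J$ to $T\D'$ is that of $\D'$. Its restriction to $TW$ is
independent of the point of $\D'$, because $\fh$ preserves $J$. So the product is
holomorphic. Finally $\eta=\eta'+\eta''$, where $\eta'$ involves only differentials
from $\D'$, and $\eta''$ only differentials from $W$. The equation $d\eta=0$ forces
each of them to be pulled back from its factor. So the product is K\"ahler, and
$T\D'$ is parallel.\qed

\subsection{Proof of the corollaries}

If $r=n$, Theorem \ref{main} gives $\fg=\fh$. Apply Theorem \ref{split} to
$\mathcal C$. The factors $W$ are then local leaf spaces of $\overline\F$, which is
thus a K\"ahler foliation with compact leaves. The leaf space of a Riemannian
foliation with compact leaves is an orbifold \cite{mo}. This proves Corollary
\ref{big}.

For Corollary \ref{manifold}, foliate $M$ by points, and let $\fg$ be the algebra of
all Killing fields of $\tilde M$ preserving $J$. As $K_M$ is big, it has a singular
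metric whose curvature dominates a K\"ahler form. So we can take $r=n$. Theorem
\ref{split} and de Rham's theorem give $\tilde M=\D'\times W$, with $\fg$ tangent to
the first factor. A Killing field of $W$ preserving $J$ belongs to $\fg$, and is
therefore zero.\qed

\end{document}
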